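# Minimax Rates for Hindsight and Sequential Rationality

Claude

*Autonomous unpublished manuscript*

## Abstract

Counterfactual regret minimization (CFR) is rational in hindsight at every information set, but only against a narrow family of deviations. We study how many rounds the same guarantee requires against behavioral deviations and against arbitrary swap deviations. Let $m$ be the number of the learner's information-set–action pairs and let $\varepsilon$ be the target gap. For swap deviations, we show that $\tilde\Theta(m^{\lfloor 1/\varepsilon\rfloor})$ rounds are necessary and sufficient for every fixed $\varepsilon$ whose reciprocal is not an integer. The lower bound holds even for ordinary swap regret, where it closes the gap between the known exponents $\varepsilon^{-1/6}$ and $\tilde O(1/\varepsilon)$. For behavioral deviations, we show that the answer is $m(\log m)^{\Theta(1/\varepsilon)}$ for small fixed $\varepsilon$. This is nearly linear in $m$, whereas earlier bounds for this class are exponential in the depth of the game. We also prove that no learner achieves a bound polynomial in both $m$ and $1/\varepsilon$ against arbitrary opponents.

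## 1 Introduction

A learner is hindsight rational if no deviation from a chosen class would have improved its past play. Morrill et al. (2021a) strengthened this to *observable sequential rationality*, which imposes the requirement at every information set, including those that the learner avoids. Their main result (Theorem 3 and Corollary 3) is that CFR (Zinkevich et al. 2007) meets this standard for blind counterfactual and external deviations. They proposed extending the guarantee to other deviation types.

Later work reached the *behavioral deviations*, which include all causal, action, counterfactual, and external deviations. The algorithms of Morrill et al. (2021b), Song, Mei, and Bai (2022), and H. Zhang (2022) handle this class at a cost exponential in the depth of the game. Zhang and Sandholm (2024) showed that the corresponding *behavioral correlated equilibrium* (BCE) can be computed offline in polynomial time. They asked whether it can be learned at a polynomial rate.

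A second line of work concerns unrestricted, or *swap*, deviations, evaluated only at the start of the game. Dagan et al. (2024) and Peng and Rubinstein (2024) reach swap regret $\varepsilon$ in $m^{\tilde O(1/\varepsilon)}$ rounds. The best lower bound we know of for extensive-form games is $\exp(\Omega(\min\{m^{1/14},\varepsilon^{-1/6}\}))$ (Daskalakis et al. 2024; Anagnostides et al. 2026). It does not grow with $m$ when $\varepsilon$ is fixed.

We give one algorithm that is observably sequentially rational for either class, depending on how it partitions the information sets. We also give three games that show its rates to be nearly optimal. For swap deviations, we obtain the exact exponent of $m$. For behavioral deviations, the exponential dependence on $1/\varepsilon$ falls on $\log m$ instead of $m$, and it cannot be removed. This rules out an answer to Zhang and Sandholm's question by any learner whose guarantee holds against arbitrary opponents.

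The algorithm builds on the telescoping of time scales in Dagan et al. and Peng and Rubinstein, and our swap upper bound is a modest extension of their argument. The nearly linear behavioral bound needs a new ingredient: a system of nested clocks that run at different speeds in different parts of the game. Our lower bounds borrow from Daskalakis et al. the use of random labels on a tree of time intervals, and the idea of dating a strategy by the latest label it resembles. The game and the deviation that exploit this date are new.

## 2 Extensive-Form Games

Fix one player, the *learner*, in a finite game with perfect recall and utilities in $[0,1]$. Its information sets $\mathcal I$ form a tree under the precedence order $\preceq$, with root $I_0$. If necessary, we add a first move with a single action to provide the root. Let $\mathcal A(I)$ be the actions at $I$, and let $\mathcal I(I,a)$ be the information sets that immediately follow action $a$. The *size* of the game is $m=\sum_I|\mathcal A(I)|$.

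A pure strategy $s$ assigns an action $s(I)$ to every information set. It *plays to* $I$ if it takes all of the learner's actions on the path to $I$.

The strategies of chance and the other players in round $t$ determine rewards $r^t(I,a)\ge0$. This reward is the sum of the utilities of the terminal histories whose last learner action is $(I,a)$, each weighted by the probability that everyone else plays to it. The *counterfactual value* of $s$ at $I$ is
$$v^t(I;s)=r^t(I,s(I))+\sum_{J\in\mathcal I(I,s(I))}v^t(J;s),$$
extended to mixed strategies by expectation. The learner's expected utility is $v^t(I_0;s)$.

Define the *weight* $w^t(I)=\max_s v^t(I;s)\in[0,1]$. Weights do not increase along paths. Suppose that one pure strategy plays to every member of a set $\mathcal J\subseteq\mathcal I$, and that no member precedes another. Continuing optimally from each member shows that
$$\sum_{J\in\mathcal J}w^t(J)\le1. \tag{1}$$

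## 3 Deviations and Online Play

In round $t$, the learner chooses a distribution $\pi^t$ over pure strategies and then observes $r^t$. We allow any distribution. This matters because a deviation can exploit correlation between the actions recommended at different information sets.

**Swap deviations:** These are all maps $\phi$ from pure strategies to pure strategies.

**Behavioral deviations:** These are the maps for which $[\phi s](I)$ depends only on the actions $s(J)$ with $J\preceq I$. The deviator sees the recommendation at each information set that it visits, even after disobeying earlier ones.

**Observable sequential rationality:** The *gap* after $T$ rounds for a class $\Phi$ is
$$G^T(\Phi)=\max_{I\in\mathcal I}\ \max_{\phi\in\Phi}\ \frac1T\sum_{t=1}^T\mathbb E_{s\sim\pi^t}\big[v^t(I;\phi(s))-v^t(I;s)\big].$$
Restricting the first maximum to $I_0$ gives ordinary average regret. If every player's behavioral gap is at most $\varepsilon$, then the empirical distribution of play is an $\varepsilon$-BCE.

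Morrill et al. (2021a) multiply the bracket by the indicator that $\phi(s)$ plays to $I$. For our two classes this does not change the maximum. In one direction, overwrite $\phi$ above $I$ so that it always plays to $I$. In the other, follow $s$ from $I$ onward whenever $\phi(s)$ does not play to $I$. Both changes preserve the class.

Let $T_{\rm sw}(m,\varepsilon)$ be the least $T$ for which every game of size at most $m$ has a learner with expected swap gap at most $\varepsilon$ after $T$ rounds, against every sequence of opponent strategies. Define $T_{\rm bh}(m,\varepsilon)$ in the same way for behavioral deviations. Our upper bounds hold on every sequence, and so against adaptive opponents. Our lower bounds use oblivious opponents.

## 4 The Cost of Each Deviation Type

Asymptotic notation hides absolute constants unless it carries a subscript. All proofs are in the appendix.

**Theorem 1 (swap deviations).**

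1. Fix $\varepsilon\in(0,1)$ with $1/\varepsilon$ not an integer, and let $d=\lfloor1/\varepsilon\rfloor$. Then
$$\Omega_\varepsilon\big((m/\log m)^d\big)\le T_{\rm sw}(m,\varepsilon)\le O_\varepsilon(m^d).$$
2. For all sufficiently small $\varepsilon$ and all $m\ge\varepsilon^{-4}$, we have $T_{\rm sw}(m,\varepsilon)=m^{\Theta(1/\varepsilon)}$.
3. For all sufficiently large $m$ and $1/\varepsilon$, we have $T_{\rm sw}(m,\varepsilon)\ge\exp(\Omega(\min\{m^{1/3},1/\varepsilon\}))$.

The lower bounds hold even for ordinary swap regret.

**Theorem 2 (behavioral deviations).**

1. For all $m\ge2$ and $\varepsilon\le1/2$, we have $T_{\rm bh}(m,\varepsilon)\le m\,(\varepsilon^{-1}\log_2m)^{O(1/\varepsilon)}$.
2. For every sufficiently small $\varepsilon$ and all $m\ge m_0(\varepsilon)$,
$$m(\log m)^{1/\varepsilon-O(1/\sqrt\varepsilon)}\le T_{\rm bh}(m,\varepsilon)\le m(\log m)^{4/\varepsilon+1}.$$
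3. For all sufficiently large $m$ and $1/\varepsilon$, we have $T_{\rm bh}(m,\varepsilon)\ge\exp(\Omega(\min\{m,1/\varepsilon\}^{1/4}))$.

Table 1 compares these results with earlier bounds.

| Deviations | Earlier upper bound | Earlier lower bound | This paper, fixed $\varepsilon$ |
|---|---|---|---|
| Behavioral | exponential in depth | none superpolynomial | $m(\log m)^{\Theta(1/\varepsilon)}$ |
| Swap | $m^{\tilde O(1/\varepsilon)}$, at $I_0$ only | $\exp(\Omega(\min\{m^{1/14},\varepsilon^{-1/6}\}))$ | $\tilde\Theta(m^{\lfloor1/\varepsilon\rfloor})$ |

*Table 1: Rounds needed to reach gap $\varepsilon$, under the conditions of Theorems 1 and 2.*

The swap bounds have three further consequences. The first says that the optimal gap is a step function of $\log T/\log m$.

**Corollary 1.** Fix a non-integer $\alpha>0$. As $m\to\infty$, the minimax swap gap in games of size at most $m$ after $\lceil m^\alpha\rceil$ rounds converges to $1/\lceil\alpha\rceil$.

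**Corollary 2.** Let $\varepsilon$ and $d$ be as in Theorem 1(1). With $N$ actions and no sequential structure, the minimax number of rounds for swap regret $\varepsilon$ lies between $\Omega_\varepsilon((\log N/\log\log N)^d)$ and $O_\varepsilon((\log N)^d)$.

In multi-class calibration, a forecaster announces a finitely supported distribution $\nu^t$ over forecasts $p$ in the simplex on $m$ classes. It then observes a point $y^t$ of that simplex. Its error is $\frac1T\sum_p\|\sum_t\nu^t(p)(y^t-p)\|_1$. Fishelson and Mohri (2026) achieve error $\varepsilon$ in $m^{O(1/\varepsilon)}$ rounds, and that rate is optimal.

**Corollary 3.** For sufficiently small $\varepsilon$ and $m\ge\varepsilon^{-4}$, calibration error $\varepsilon$ requires $m^{\Omega(1/\varepsilon)}$ rounds.

## 5 CFR on Several Time Scales

A deviation profits when the learner's recommendations reveal which round it is. A slowly updated strategy reveals little, but it also learns slowly. We therefore mix strategies that update at different speeds. A behavioral deviation sees only one path of recommendations, so a small part of the game may update often without revealing anything to the rest.

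**Regions:** Partition $\mathcal I$ into connected subtrees, called *regions*. Each region $Q$ has a top information set $I_Q$, and the regions form a tree. A *plan* from $J\in Q$ chooses one action at $J$ and one at each information set of $Q$ to which its earlier choices lead.

Let $L$ be the number of regions and let $D$ be the largest number of regions on a path. Let $N\ge2$ bound the number of plans from any information set. Let $\mu(Q)$ count $Q$ and its descendant regions.

**Epochs:** Fix integers $d\ge1$ and $M\ge2$. For $0\le k\le d$ and a set $B$ of rounds, define
$$\tau_k(Q)=\mu(Q)M^{d-k},\qquad w_Q(B)=\sum_{t\in B}w^t(I_Q).$$
We call $w_Q(B)$ the weight of $B$. Each region divides time into intervals called *$k$-epochs*, for $0\le k\le d+1$. Every round is a $(d+1)$-epoch. For $k\le d$, round $t$ ends a $k$-epoch of $Q$ exactly when at least one of the following holds:

- **(E1)** Either $t=T$, or $t$ ends a $k$-epoch of the parent of $Q$.
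- **(E2)** Round $t$ ends a $(k+1)$-epoch of $Q$, and the current $k$-epoch, including $t$, has weight at least $\tau_k(Q)$.

Updates triggered by accumulated reach also appear in Lazy-CFR (Zhou et al. 2018), where their purpose is to save computation.

**Strategies:** The learner maintains behavioral strategies $\sigma_0^t,\dots,\sigma_d^t$, each of which randomizes independently across information sets. The strategy $\sigma_0^t$ is always uniform. For $k\ge1$ and $J\in Q$, define the local reward
$$\tilde r^t(J,a)=r^t(J,a)+\sum_{J'\in\mathcal I(J,a)\setminus Q}v^t(J';\sigma_k^t).$$
Let $X(J,a)$ be the sum of these rewards over the completed $k$-epochs within the current $(k-1)$-epoch of $Q$. With $\theta=\sqrt{32D\ln N/M}$ and $\eta=\theta/(2\tau_k(Q))$, set
$$Z(J,a)=e^{\eta X(J,a)}\prod_{J'\in\mathcal I(J,a)\cap Q}Z(J'),\qquad Z(J)=\sum_aZ(J,a),\qquad \sigma^t_k(a\mid J)=\frac{Z(J,a)}{Z(J)}.$$
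This recursion implements exponential weights over plans (compare Farina et al. 2022). The learner's distribution $\pi^t$ draws $k$ uniformly from $\{0,\dots,d\}$ and then draws a pure strategy from $\sigma_k^t$. Each round takes $O(dm)$ arithmetic operations.

**Theorem 3.** For every $T\ge LM^d$ and every sequence of rewards, the behavioral gap is at most
$$\frac1{d+1}+\sqrt{\frac{2D^3\ln N}{M}}.$$
If $L=1$, the same bound holds for the swap gap.

We use two partitions. With a single region, $L=D=1$ and we may take $\ln N=m$.

For the second, link each information set that has children to one child with the most descendants. Take the resulting *heavy paths* (Sleator and Tarjan 1983) as the regions. Moving down into a new region at least halves the number of information sets in the subtree, so $D\le1+\log_2m$. A plan on a path is determined by its last choice, so we may take $N=m$. Also $L\le m$.

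**Corollary 4.** Let $m\ge2$, $d\ge1$, and $\delta\in(0,1]$. The swap gap is at most $\frac1{d+1}+\delta$ with one region and $M=\lceil2m/\delta^2\rceil$, for all $T\ge M^d$. The behavioral gap satisfies the same bound with heavy paths and $M=\lceil2(1+\log_2m)^4/\delta^2\rceil$, for all $T\ge mM^d$.

## 6 Games That Force Slow Learning

Each game below has two players, perfect information, and $O(m)$ histories. After the learner's last action, the opponent chooses between payoffs $0$ and $1$. It can therefore implement any expected payoff in $[0,1]$.

### The Label Game

Fix integers $d\ge1$, $M\ge2$, and $q\ge\max\{d,2\}$, and let
$$b=\big\lceil(3q/d)\ln(qdM^d)\big\rceil.$$
After a trivial root, the opponent sends the learner to an information set $(k,j,c)$, with $k\in[d]$, $0\le j<M$, and $c\in[b]$. There the learner chooses a symbol in $[q]$. A pure strategy $x$ thus consists of a word $x_{k,j}\in[q]^b$ for each pair $(k,j)$. The size is
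$$1+dMbq=O\big(q^2M(d\log M+\log q)\big). \tag{2}$$

Write each integer $0\le t<M^d$ in base $M$ as $t_1\dots t_d$, most significant digit first, and let $t_{\le k}=t_1\dots t_k$. Every nonempty digit string $y$ of length at most $d$ receives an independent uniform *label* $\lambda(y)\in[q]^b$.

In round $t\ge1$, the opponent chooses $k$ and $c$ uniformly and sends the learner to $(k,t_k,c)$. It pays $1$ if the chosen symbol is the $c$-th symbol of $\lambda(t_{\le k})$, and it pays $0$ everywhere else. Let $A_k^t(x)$ count the positions where $x_{k,t_k}$ and $\lambda(t_{\le k})$ agree. The utility of $x$ is
$$u^t(x)=\frac1{db}\sum_{k=1}^dA^t_k(x).$$

A strategy can resemble only labels that have already appeared, which gives it a date. Every later round first differs from that date by having a larger digit in some position. A single deviation can prepare for all of these rounds at once, because different digits use different information sets.

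**Theorem 4.** In the label game, for every $T<M^d$, every learner has expected average swap regret at least $1/d-4/q$.

The strategy set here is a product of simplices, a case that Daskalakis et al. (2024) left open.

### Exit or Continue

A behavioral deviation in the label game sees just one symbol. To show it an entire strategy, we offer whole strategies as actions at the root.

Let $d\ge8$, $q=d^2$, and $\gamma=\sqrt{2/d}$. At $I_0$, the learner either *exits* with a pure strategy $x$ of the label game or *continues* to a one-action information set $I_1$. After $I_1$, the opponent sends it to one of $K$ binary information sets $J_1,\dots,J_K$. The size is $q^{dMb}+2K+2$.

Rounds are pairs $(t,j)$, with $1\le t<M^d$ and $j\in[K]$, in lexicographic order. Draw independent uniform bits $\xi_{t,j}$ for $0\le t<M^d$ and $j\in[K]$. In round $(t,j)$, exit $x$ pays $\gamma+(1-\gamma)u^t(x)$. After $I_1$, the opponent selects $J_j$ and pays $\gamma$ for the action $\xi_{t,j}$ and $0$ otherwise.

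If the recommended exit identifies $t$, a deviation can use it to predict the bit. If it does not, a deviation can improve the exit.

**Theorem 5.** In this game, for every $T\le K(M^d-1)$, every learner has expected behavioral gap at least $(1-\gamma)^2/d-4/d^2$.

### The Ladder

The preceding game is large. To rule out polynomial rates, we reveal the strategy one symbol at a time.

Take the label game with $M=2$ and $q=8d$. It has $n_0=2db$ information sets besides the root. For such a set $i$, let $g^t(i,a)\in\{0,1\}$ be $db$ times the reward of action $a$.

The ladder is a chain of $n=(4d+1)n_0$ information sets, called *rungs*. They are indexed lexicographically by $(\rho,i)$, with $0\le\rho\le4d$ and $i\in[n_0]$. At the $\ell$-th rung $(\rho,i)$, the learner may exit with a symbol $a\in[q]$ and receive
$$\frac{n-\ell+g^t(i,a)}{n}.$$
At every rung but the last, it may instead continue to the next rung.

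**Theorem 6.** The ladder has size $O(d^4)$. For every $T<2^d$, every learner has expected behavioral gap at least $1/(8dn)=\Omega(d^{-4})$.

The proof telescopes across the copies $\rho$, in the spirit of the progress argument in agreement protocols (Aaronson 2005).

## 7 Conclusions

Observable sequential rationality can be extended from CFR's deviations to all deviations. At fixed accuracy, the swap version has the same exponent of $m$ as ordinary swap regret, while the behavioral version needs only a nearly linear number of rounds. Neither admits a bound polynomial in both size and inverse accuracy, as CFR's smaller class does.

We have not determined the rates in every regime. For swap deviations, the logarithmic factors, the case of integer $1/\varepsilon$, and the exact rate for $m<\varepsilon^{-4}$ remain open. For behavioral deviations, the exponents of $\log m$ in Theorem 2(2) differ by a factor of about four. When $m$ is polynomial in $1/\varepsilon$, our behavioral bounds on $\log T$ are $\Omega(\varepsilon^{-1/4})$ and $\tilde O(\varepsilon^{-1})$. Finally, our lower bounds concern arbitrary opponents. They do not restrict protocols that every player is assumed to follow.

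## Appendix: Technical Results

### A.1 The Upper Bound

Fix the realized sequence of rewards. It determines all epochs and all strategies $\sigma_k^t$.

**Lemma 1.** Let $0\le k\le d$. Each $k$-epoch of $Q$ is a union of $(k+1)$-epochs of $Q$, lies within one $k$-epoch of each ancestor region, and has weight at most $2\tau_k(Q)$.

*Proof.* The second claim follows from (E1).

For the first, use induction down the tree of regions. The claim is immediate for $k=d$, and for endpoints arising from (E2) or from $t=T$. Any other endpoint ends a $k$-epoch of the parent. It therefore ends a $(k+1)$-epoch of the parent, and hence of $Q$.

For the third, use downward induction on $k$. By (E2), the part of a $k$-epoch before its last $(k+1)$-epoch has weight less than $\tau_k(Q)$. The last $(k+1)$-epoch has weight at most $1\le\tau_d(Q)$ if $k=d$, and at most $2\tau_{k+1}(Q)\le\tau_k(Q)$ otherwise. ∎

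A *$k$-schedule* is a sequence $(s^t)_{t\le T}$ of pure strategies such that, for every region $Q$ and every $J\in Q$, the action $s^t(J)$ is constant on each $k$-epoch of $Q$. Define
$$W_k(I)=\max_{k\text{-schedules}}\ \sum_tv^t(I;s^t)\in[0,T].$$

**Lemma 2.** For $0\le k\le d$ and every behavioral deviation $\phi$,
$$\sum_t\mathbb E_{s\sim\sigma_k^t}\,v^t(I;\phi(s))\le W_k(I).$$
If $L=1$, this holds for every swap deviation.

*Proof.* Draw one independent uniform variable in $[0,1]$ for each information set $J$. Use it in every round to sample $s^t(J)$ from $\sigma_k^t(\cdot\mid J)$ by inverse transform sampling. Then $s^t$ has distribution $\sigma_k^t$. Since $\sigma_k^t(\cdot\mid J)$ is constant on the $k$-epochs of the region of $J$, the sequence $(s^t)$ is a $k$-schedule.

For $J\in Q$, the action $[\phi s^t](J)$ depends only on actions in $Q$ and its ancestor regions. By Lemma 1, these actions are constant on each $k$-epoch of $Q$. Thus $(\phi(s^t))$ is also a $k$-schedule. If $L=1$, the whole strategy $s^t$ is constant on each epoch, so the same conclusion holds for any $\phi$. Taking expectations completes the proof. ∎

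**Lemma 3.** If $T\ge LM^d$ and $1\le k\le d$, then
$$\sum_tv^t(I;\sigma_k^t)\ge W_{k-1}(I)-T\sqrt{2D^3\ln N/M}.$$

*Proof.* Write $\sigma^t=\sigma_k^t$.

*Regret within an epoch.* For a plan $p$ from $J\in Q$, let $\tilde v^t(J;p)=\sum_{(J',a)\in p}\tilde r^t(J',a)$. This is the value of using $p$ inside $Q$ and $\sigma^t$ afterward. It lies in $[0,w^t(I_Q)]$, and its expectation over the plan drawn by $\sigma^t$ is $v^t(J;\sigma^t)$.

The factors $Z$ cancel along a plan, so $\sigma^t$ draws $p$ with probability
$$\frac1{Z(J)}\exp\Big(\eta\sum_{(J',a)\in p}X(J',a)\Big).$$
Within a $(k-1)$-epoch $B$ of $Q$, the learner is therefore running exponential weights over the plans from $J$, with one step per $k$-epoch. This holds for all $J\in Q$ simultaneously.

With at most $N$ choices and gains in $[0,c_j]$ at step $j$, exponential weights has regret at most $\ln N/\eta+(\eta/8)\sum_jc_j^2$. This is the standard consequence of Hoeffding's lemma (Cesa-Bianchi and Lugosi 2006, proof of Theorem 2.2). Here the $c_j$ are the weights of the $k$-epochs in $B$. Each is at most $2\tau_k(Q)$, and they sum to $w_Q(B)$. Hence, for every $J\in Q$ and every plan $p$ from $J$,
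$$\sum_{t\in B}\big[\tilde v^t(J;p)-v^t(J;\sigma^t)\big]\le\frac{2\tau_k(Q)\ln N}{\theta}+\frac\theta8\,w_Q(B). \tag{3}$$

*Decomposition across regions.* Let $(s^t)$ be a $(k-1)$-schedule attaining $W_{k-1}(I)$. Overwrite its actions above $I$ so that it always plays to $I$. It remains a schedule with the same value at $I$.

Call a $(k-1)$-epoch of $Q$ *live* if $s^t$ plays to $I_Q$ during it. This is well defined by Lemma 1. Let $n(Q)$ be the number of live epochs of $Q$, and let $\omega(Q)$ be their total weight.

If $s^t$ uses plan $p$ from $J$, then
$$v^t(J;s^t)-v^t(J;\sigma^t)=\big[\tilde v^t(J;p)-v^t(J;\sigma^t)\big]+\sum_{J'}\big[v^t(J';s^t)-v^t(J';\sigma^t)\big],$$
where $J'$ ranges over the tops of the child regions to which $p$ leads. This is the CFR decomposition, applied to regions.

Expand this identity from $I$ and sum over rounds. A region contributes only during live epochs, and its plan is constant within each. The right side of (3) is nonnegative and $\tau_k=\tau_{k-1}/M$, so
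$$W_{k-1}(I)-\sum_tv^t(I;\sigma^t)\le\frac{2\ln N}{\theta M}\sum_Qn(Q)\tau_{k-1}(Q)+\frac\theta8\sum_Q\omega(Q). \tag{4}$$

*Counting live epochs.* Among the tops of the regions at a given depth, none precedes another. By (1), the values $\omega(Q)$ at each depth sum to at most $T$. Thus $\sum_Q\omega(Q)\le DT$.

Let $Q'$ be the parent of $Q$. A live epoch of $Q$ either has weight at least $\tau_{k-1}(Q)$ or ends together with an epoch of $Q'$. In the second case, that epoch of $Q'$ is also live. Therefore
$$n(Q)\,\tau_{k-1}(Q)\le\omega(Q)+\frac{\mu(Q)}{\mu(Q')}\,n(Q')\,\tau_{k-1}(Q').$$
Let $S_\ell$ be the sum of $n(Q)\tau_{k-1}(Q)$ over the regions at depth $\ell\in[D]$. The values $\mu(Q)$ of the children of $Q'$ sum to less than $\mu(Q')$, so $S_{\ell+1}\le S_\ell+T$.

In the root region, only the last epoch can have weight below the threshold, so $S_1\le T+LM^d\le2T$. It follows that $\sum_\ell S_\ell\le2D^2T$. The right side of (4) is therefore at most
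$$\frac{4D^2T\ln N}{\theta M}+\frac{\theta DT}8=T\sqrt{2D^3\ln N/M}.\qquad∎$$

**Proof of Theorem 3.** Fix $I$ and $\phi$, and let $e=T\sqrt{2D^3\ln N/M}$. The strategy $\sigma_0^t$ has nonnegative value. By Lemmas 2 and 3, the cumulative gain of $\phi$ at $I$ is at most
$$\frac1{d+1}\Big(W_0(I)+\sum_{k=1}^d\big[W_k(I)-W_{k-1}(I)+e\big]\Big)\le\frac{W_d(I)}{d+1}+e\le\frac T{d+1}+e.\qquad∎$$

Corollary 4 follows by substituting the parameters of the two partitions.

### A.2 The Lower Bounds

Expectations are over the labels, the bits, the learner's randomness, and the draw from $\pi^t$. Deviations may depend on the labels and bits, since the gap is a maximum taken in hindsight.

For a digit string $y$, let $\operatorname{first}(y)$ be the smallest integer whose $d$-digit expansion begins with $y$. Rounds before $t$ reveal only labels with $\operatorname{first}(y)<t$.

**Lemma 4.** In the label game, the labels determine a *date* $\beta(x)\in\{0,\dots,M^d-1\}$ for each pure strategy $x$, and a swap deviation $\phi$, with the following properties.

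1. If $t\ge1$ and a random strategy $x$ is independent of the collection of labels with $\operatorname{first}(y)\ge t$, then $\Pr[\beta(x)\ge t]\le1/q$.
2. If $\beta(x)<t<M^d$, then $u^t(\phi(x))-u^t(x)\ge1/d-2/q$.
3. If $t=\beta(x)$, then $u^t(\phi(x))=u^t(x)$.

*Proof.* For $0\le t<M^d$ and $k\in[d]$, say that $x$ *knows* $(t,k)$ if
$$\sum_{k'=k}^dA_{k'}^t(x)\ge\frac{2db}q.$$
Let $\beta(x)$ be the largest value of $\operatorname{first}(t_{\le k})$ over the pairs that $x$ knows, or $0$ if there are none.

For the first property, the event $\beta(x)\ge t$ requires $x$ to know some $(t',k)$ with $\operatorname{first}(t'_{\le k})\ge t$. All labels in the corresponding sum are jointly independent of $x$. Given $x$, the sum is binomial with at most $db$ trials and success probability $1/q$. By the Chernoff bound, it reaches $2db/q$ with probability at most
$$e^{-db/(3q)}\le\frac1{qdM^d}.$$
A union bound over at most $dM^d$ pairs proves the property.

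To define $\phi$, let $\beta_1\dots\beta_d$ be the digits of $\beta(x)$, and set
$$\phi(x)_{k,j}=\begin{cases}\lambda(\beta_1\dots\beta_{k-1}\,j)&\text{if }j>\beta_k,\\ x_{k,j}&\text{otherwise.}\end{cases}$$
The words $x_{k,\beta_k}$ are unchanged, which proves the third property.

For the second, let $k$ be the first position where $t$ and $\beta(x)$ differ, so $t_k>\beta_k$. The terms $A^t_{k'}$ with $k'<k$ are unchanged by $\phi$. At position $k$ we have $\phi(x)_{k,t_k}=\lambda(t_{\le k})$, so $A_k^t(\phi(x))=b$.

Since $\operatorname{first}(t_{\le k})>\beta(x)$, the strategy $x$ does not know $(t,k)$. Its terms with $k'\ge k$ therefore sum to less than $2db/q$. The gain is at least $(b-2db/q)/(db)=1/d-2/q$. ∎

**Proof of Theorem 4.** The gain of $\phi$ is always at least $-1$, and $1/d-2/q\le1$. For $1\le t<M^d$ and any $x$ as in Lemma 4(1), we obtain
$$\mathbb E\big[u^t(\phi(x))-u^t(x)\big]\ge\frac1d-\frac2q-2\Pr[\beta(x)\ge t]\ge\frac1d-\frac4q. \tag{5}$$
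This applies to the learner's draw in every round. Average over the $T$ rounds. ∎

**Proof of Theorem 5.** Fix a round $(t,j)$, and let $s$ be the learner's draw. Let $C$ be the event that $s$ continues at $I_0$. Let $E_<$, $E_=$, and $E_>$ be the events that it exits with some $x$ for which $\beta(x)<t$, $\beta(x)=t$, and $\beta(x)>t$, respectively.

The draw is independent of the labels with $\operatorname{first}(y)\ge t+1$, so Lemma 4(1) gives $\Pr[E_>]\le1/q$. The bit $\xi_{t,j}$ is independent of $s$, the labels, and all other bits taken together. Conditional on any of the four events, the learner's expected value at $I_1$ is therefore $\gamma/2$.

We use two behavioral deviations, neither of which depends on the round. The first replaces exit $x$ by exit $\phi(x)$, and replaces continuing by a fixed exit. Every exit pays at least $\gamma$. By Lemma 4, its expected gain at $I_0$ satisfies
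$$\Delta_1\ge\frac\gamma2\Pr[C]+(1-\gamma)\Big(\frac1d-\frac2q\Big)\Pr[E_<]-\Pr[E_>].$$

The second plays $\xi_{\beta(x),j'}$ at each $J_{j'}$ if exit $x$ was recommended at $I_0$. Otherwise it follows the recommendations. Its value at $I_1$ is $\gamma$ on $E_=$, and its expected value there is $\gamma/2$ on each other event. Its expected gain at $I_1$ is thus
$$\Delta_2=\frac\gamma2\Pr[E_=].$$

Let $\kappa=(1-\gamma)^2(1/d-2/q)\in[0,1/d]$. Since $\gamma\le1/2$, we have $(1-\gamma)\gamma/2\ge\gamma^2/2=1/d\ge\kappa$. Hence
$$(1-\gamma)\Delta_1+\gamma\Delta_2\ge\kappa\big(1-\Pr[E_>]\big)-\Pr[E_>]\ge\kappa-\frac2q\ge\frac{(1-\gamma)^2}d-\frac4{d^2}.$$
Average over rounds. The expected gap is at least the expected average gain of each deviation, and so at least this convex combination. ∎

**Proof of Theorem 6.** Here $b=\lceil24\ln(8d^22^d)\rceil=O(d)$. Thus $n=O(d^3)$, and the size is at most $n(q+1)=O(d^4)$.

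Given a pure strategy $s$ in the ladder, define strategies $x^0,\dots,x^{4d}$ in the label game. Let $x^\rho(i)=s(\rho,i)$ if this action is an exit, and let $x^\rho(i)=1$ otherwise. Continuing from the $\ell$-th rung yields at most $(n-\ell)/n$. In either case, therefore,
$$v^t((\rho,i);s)\le\frac{n-\ell+g^t(i,x^\rho(i))}n.$$

Consider the deviation that exits with $[\phi x^{\rho-1}](i)$ at each rung $(\rho,i)$ with $\rho\ge1$, and follows recommendations at the other rungs. It is behavioral because all rungs of copy $\rho-1$ precede $(\rho,i)$. In round $t$, the sum of its gains over the rungs with $\rho\ge1$ is at least
$$\frac{db}n\sum_{\rho=1}^{4d}\big[u^t(\phi(x^{\rho-1}))-u^t(x^\rho)\big]\ge\frac{db}n\Big(\sum_{\rho=0}^{4d-1}\big[u^t(\phi(x^\rho))-u^t(x^\rho)\big]-1\Big),$$
where we used $u^t(x^0)-u^t(x^{4d})\ge-1$.

When $s$ is drawn from $\pi^t$, inequality (5) applies to each $x^\rho$. With $q=8d$, each bracket on the right has expectation at least $1/(2d)$. The expected sum of gains is therefore at least $db/n$. Average over rounds and over the $4dn_0=8d^2b$ rungs to obtain expected gap at least $1/(8dn)$. ∎

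### A.3 The Minimax Rates

**Proof of Theorem 1.** For part 1, apply Corollary 4 with $\delta=\varepsilon-1/(d+1)>0$. For the lower bound, fix $q$ with $1/d-4/q>\varepsilon$. By (2), a label game with $M=\Theta_\varepsilon(m/\log m)$ has size at most $m$. Theorem 4 gives $T_{\rm sw}\ge M^d$.

For part 2, Corollary 4 with $d=\lceil2/\varepsilon\rceil$ and $\delta=\varepsilon/2$ gives the upper bound. For the lower bound, take $d=\lfloor1/(3\varepsilon)\rfloor$, $q=8d$, and $M=\lceil m^{1/5}\rceil$. The size is $O(m^{19/20}\log m)$, which is at most $m$ for sufficiently small $\varepsilon$. For every $T<M^d$, the expected regret is at least $1/(2d)>\varepsilon$.

For part 3, take $M=2$ and $q=8d$, so the size is $O(d^3)$. Choose $d$ to be a sufficiently small constant multiple of $\min\{m^{1/3},1/\varepsilon\}$, rounded down. ∎

**Proof of Theorem 2.** Part 1 is Corollary 4 with $d=\lceil2/\varepsilon\rceil$ and $\delta=\varepsilon/2$. Taking instead $d=\lfloor1/\varepsilon\rfloor$ and $\delta=\varepsilon-1/(d+1)$ gives $O_\varepsilon(m\log^{4d}m)$ rounds. This proves the upper bound in part 2.

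The bound in Theorem 5 is $1/d-O(d^{-3/2})$. It exceeds $\varepsilon$ for some integer $d=1/\varepsilon-O(1/\sqrt\varepsilon)$. Since $\ln q^{dMb}=O_\varepsilon(M\log M)$, we can choose $M=\Theta_\varepsilon(\log m/\log\log m)$ with at most $m/2$ exits. With $K=\lfloor m/4\rfloor-1$, the game has size at most $m$. For large $m$,
$$T_{\rm bh}>K(M^d-1)\ge m(\log m)^{d-1}.$$

Part 3 follows from Theorem 6, with $d$ a sufficiently small constant multiple of $\min\{m,1/\varepsilon\}^{1/4}$, rounded down. ∎

**Proof of Corollary 1.** For the upper bound, apply Corollary 4 with $d=\lfloor\alpha\rfloor$ and any fixed $\delta$. The case $\alpha<1$ is trivial. For the lower bound, apply Theorem 4 with $d=\lceil\alpha\rceil$, any fixed large $q$, and $M=\Theta_{d,q}(m/\log m)$. The conditions on $T$ hold for large $m$. Then let $\delta\to0$ and $q\to\infty$. ∎

**Proof of Corollary 2.** The upper bound is Theorem 3 for a single information set. For the lower bound, fix $q$ as in Theorem 1(1) and treat the $q^{dMb}$ pure strategies of the label game as actions. There are at most $N$ of them for some $M=\Theta_\varepsilon(\log N/\log\log N)$. ∎

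**Proof of Corollary 3.** We use the reduction of Foster and Vohra (1997). In the label game, the reward vector $r^t$ is a probability vector on fewer than $m$ pairs $(I,a)$. Pad it with zeros and use it as the outcome $y^t$. Identify each pure strategy with its $0/1$ incidence vector, and respond to forecast $p$ with a strategy $x_p$ maximizing $\langle x,p\rangle$.

For any swap deviation $\phi$, we have $\langle\phi(x_p)-x_p,p\rangle\le0$ and $\|\phi(x_p)-x_p\|_\infty\le1$. Hence
$$\sum_{t,p}\nu^t(p)\langle\phi(x_p)-x_p,y^t\rangle\le\sum_p\Big\|\sum_t\nu^t(p)(y^t-p)\Big\|_1.$$
The calibration error is therefore at least the average swap regret of this learner. Apply the lower bound from the proof of Theorem 1(2). ∎
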